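\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand\codim{\operatorname{codim}}
\newcommand\diag{\operatorname{diag}}
\newcommand\bbr{\mathbb{R}}
\newcommand\bbc{\mathbb{C}}
\newcommand\bbh{\mathbb{H}}
\newcommand\bbq{\mathbb{Q}}
\newcommand\bbf{\mathbb{F}}
\newcommand\bbk{\mathbb{K}}
\newcommand\bbz{\mathbb{Z}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fk{\mathfrak{k}}
\newcommand\St{\mathcal{P}}

\title{Fixed point sets and degree of symmetry\\ of Grassmann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree of symmetry $N(M)$ of a closed manifold $M$ is the largest dimension of the isometry group of a Riemannian metric on $M$. For an irreducible symmetric space of compact type, a conjecture of W.-Y.~Hsiang predicts that $N(M)$ is attained by the symmetric metric. We prove this for the Grassmann manifolds $G_k(\bbh^n)$, and for $G_k(\bbr^n)$ with $k$ even, whenever $n \geq 15k$. The bound holds for every closed manifold of the same homotopy type, and only the symmetric metric attains it. The main tool is a lower bound for the codimension of fixed point sets, which we derive from Steenrod operations and unique factorization in equivariant cohomology.
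\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected smooth manifold. The degree of symmetry of $M$ is
\[
N(M) = \max\{\dim(L) \mid L \text{ a compact Lie group acting smoothly and effectively on } M\}.
\]
Equivalently, $N(M)$ is the largest dimension of the isometry group of a Riemannian metric on $M$. W.-Y.~Hsiang conjectured in the 1960s that the natural metrics on compact homogeneous spaces are the most symmetric ones (see \cite{H1}, \cite{HH}). For an irreducible symmetric space $G/K$ of compact type, with $G$ its isometry group, this means $N(G/K) = \dim(G)$. The difficulty is that a competing group need not act transitively.

For spheres and real projective spaces the equality is classical, and manifolds homotopy equivalent to them were studied in \cite{H2} and \cite{KMSS}. Hsiang treated $SO_n/SO_{n-2}$ in \cite{H1}, and further families of homogeneous spaces were treated by Hsiang and Hsiang in \cite{HH}. Hauschild \cite{Ha} proved $N(G/T) = \dim(G)$ for the full flag manifolds, using that their cohomology is generated in degree two and has a definite quadratic relation. We know of no earlier proof for real or quaternionic Grassmann manifolds of arbitrary rank. Our main result settles the conjecture for two such families and also determines the equality case.

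\begin{teo} \label{main}
Let $n \geq 15k$ and let $(X,G)$ be one of the following pairs:
\begin{itemize}
\item[\rm(i)] $X = G_k(\bbh^n) = Sp_n/Sp_kSp_{n-k}$ and $G = Sp_n$, where $k \geq 1$;
\item[\rm(ii)] $X = G_k(\bbr^n) = SO_n/S(O_kO_{n-k})$ and $G = SO_n$, where $k \geq 2$ is even.
\end{itemize}
Let $M$ be a closed smooth manifold homotopy equivalent to $X$, and let $L$ be a compact connected Lie group acting smoothly and effectively on $M$. Then
\[
\dim(L) \leq \dim(G).
\]
If equality holds, then some diffeomorphism $M \to X$ carries $L$ to the identity component of the isometry group of $X$. In particular, $N(X) = \dim(G)$.
\end{teo}

\noindent
We do not prove the conjecture for all Grassmann manifolds. The range $n < 15k$, the real case with $k$ odd, and the complex case are not covered.

A group of large dimension has large isotropy groups, and these contain classical subgroups whose fixed point sets have small codimension. This principle goes back to \cite{H2} and \cite{HH}. To obtain the exact value of $N(X)$ from it, one has to know that such fixed point sets can never be much larger than those of the linear actions. We put $r = k$ in case (i) and $r = k/2$ in case (ii).

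\begin{teo} \label{main2}
Let $M$ be as in Theorem \ref{main}, and let $H \in \{SO_4, SU_3, Sp_2\}$ act smoothly on $M$ with a fixed point $p$. Assume that $T_pM$ is the sum of a trivial representation and $j \geq 1$ copies of the standard representation $\bbr^4$, $\bbc^3$ or $\bbh^2$, respectively. Then
\[
j \geq 2r \ \text{ if } H = SO_4, \qquad j \geq \tfrac{3}{2}r \ \text{ if } H = SU_3, \qquad j \geq r \ \text{ if } H = Sp_2 .
\]
\end{teo}

The bound is attained by the linear action of $SO_4$ on $G_k(\bbr^n)$ and by that of $Sp_2$ on $G_k(\bbh^n)$.

In Section \ref{cohomology} we recall the cohomology of $X$ and determine the low degrees in which a class can divide all its Steenrod powers.

In Section \ref{fixed} we prove Theorem \ref{main2}. In low degrees the mod $3$ equivariant cohomology of a circle action on $M$ is a polynomial ring. We show that each prime factor of the Thom class of a fixed component of small codimension divides its own Steenrod powers. This forces the Thom class to come from the cohomology of a point, so that the fixed point set is connected. A power of the first Pontryagin class then gives a contradiction.

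In Section \ref{isotropy} we estimate the dimension of a compact homogeneous space in terms of the classical ideals of its isotropy algebra. In Section \ref{proof} we combine this estimate with Theorem \ref{main2} to prove Theorem \ref{main}. Section \ref{applications} contains a Riemannian consequence and comments on the remaining cases.

\section{Cohomology of Grassmann manifolds} \label{cohomology}

We refer to \cite{Br} for compact transformation groups and to \cite{AP} for equivariant cohomology. Throughout the paper $X$, $G$, $M$ and $r$ are as in the introduction. We write $X = G_k(\bbf^n)$ and $\delta = \dim_\bbr(\bbf)$, and we put $s = n$ if $\bbf = \bbh$ and $s = [n/2]$ if $\bbf = \bbr$. Then
\[
\dim(M) = \delta k(n-k), \qquad \delta k^2 = 4r^2, \qquad s \geq 15r.
\]
For a cohomology class $a$ of even degree, $|a|$ denotes \emph{half} of its degree.

Let $B = BSp_r$ if $\bbf = \bbh$ and $B = BO_{2r}$ if $\bbf = \bbr$. With coefficients in $\Bbbk \in \{\bbq,\bbz_3\}$, where $\bbz_3 = \bbz/3\bbz$, we have
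\[
H^*(B;\Bbbk) = \Bbbk[x_1,\ldots,x_r]^W = \Bbbk[y_1,\ldots,y_r].
\]
Here $|x_i| = 1$, $W$ is the group of signed permutations, and $y_i$ is the $i$-th elementary symmetric function of $x_1^2,\ldots,x_r^2$. The tautological bundle defines a map $M \to B$, and this map induces an isomorphism
\[
H^*(M;\Bbbk) \cong \Bbbk[y_1,\ldots,y_r]/(\bar y_{s-r+1},\ldots,\bar y_s),
\]
where $\bar y_i$ is the component of $(1 + y_1 + \ldots + y_r)^{-1}$ with $|\bar y_i| = 2i$. This is Borel's description \cite{Bo}; in the real case one applies it to the oriented Grassmann manifold and takes invariants. We will use the following facts.

\begin{itemize}
\item[(C1)] $H^*(M;\Bbbk)$ vanishes in odd degrees, and $H^*(B;\Bbbk) \to H^*(M;\Bbbk)$ is bijective on classes $a$ with $|a| \leq 28r$.
\item[(C2)] $H^*(M;\bbq)$ is the cohomology ring of $G_r(\bbc^s)$ with degrees doubled. It is thus a Poincar\'e duality algebra whose socle is spanned by $y_1^q$, where $q = r(s-r)$.
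\item[(C3)] We have $4q = \dim(M)$, unless $\bbf = \bbr$ and $n$ is odd. In that case $4q = \dim(M) - k$, and the orientation system $o$ of $M$ equals that of the tautological bundle. The twisted Euler class $\varepsilon \in H^k(M;o \otimes \bbq)$ of this bundle satisfies $\varepsilon^2 = y_r$.
\item[(C4)] If $\bbf = \bbr$, then $H^*(M;\bbz_2)$ agrees with the polynomial ring on the Stiefel--Whitney classes $w_1,\ldots,w_k$ in degrees $\leq n-k$.
\end{itemize}

We denote by $\St^a$ the mod $3$ Steenrod powers and put $P = H^*(B;\bbz_3)$. The following is the case of a principal ideal in Serre's theorem on invariant ideals \cite{Se}.

\begin{lema} \label{serre}
Let $f \neq 0$ be a homogeneous polynomial over $\bbz_3$ in finitely many classes of degree two, on which the Steenrod powers act as in the cohomology of the classifying space of a torus. If $f$ divides $\St^a f$ for all $a$, then $f$ is a product of linear forms with coefficients in $\bbz_3$.
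\end{lema}

\begin{lema} \label{invariant}
Let $0 \neq f \in P$ be homogeneous with $0 < |f| < 2r$. If $f$ divides $\St^a f$ for all $a$, then $r = 3$ and $|f| = 4$.
\end{lema}

\begin{proof}
By Lemma \ref{serre}, $f$ has a linear factor $\lambda$, say with $\sigma$ nonzero coefficients. These coefficients are $\pm 1$, so the $W$-orbit of the hyperplane $\ker(\lambda)$ consists of $\binom{r}{\sigma}2^{\sigma-1}$ hyperplanes, and $f$ vanishes on each of them.

If $\sigma \leq 2$, these are mirrors of reflections in $W$, and $f$ vanishes on them to even order. Then $|f| \geq 2r$. If $3 \leq \sigma < r$, or if $\sigma = r \geq 4$, there are at least $2r$ hyperplanes in the orbit. Hence $\sigma = r = 3$ for every linear factor of $f$. The orbit then has four elements, and $|f| < 6$ gives $|f| = 4$.
\end{proof}

\section{Fixed point sets} \label{fixed}

Our first result says that certain fixed components of small codimension leave no room for other fixed points.

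\begin{prop} \label{connected}
Let the circle $U = U_1$ act smoothly on $M$ and let $F$ be a component of $M^U$. Assume that there is a complex vector bundle $E$ of rank $d \geq 1$ over $F$ such that the normal bundle of $F$ is either
\begin{itemize}
\item[\rm(i)] $E \oplus E$, on which $U$ acts with weights $1,1$, and $d < 2r$; or
\item[\rm(ii)] $E \oplus E \oplus E$, on which $U$ acts with weights $1,1,-2$, and $d < \frac{3}{2}r$.
\end{itemize}
Then $F = M^U$.
\end{prop}

\begin{proof}
All coefficients are in $\bbz_3$. Let $\kappa \in \{2,3\}$ be the number of summands and put $c = \kappa d$, so that $6c < 27r$. Write $H^*(BU) = \bbz_3[t]$ and $A = H^*_U(M)$. By (C1), $A$ is a free $\bbz_3[t]$-module with $A/tA = H^*(M)$. A choice of lifts of $y_1,\ldots,y_r$ defines a homomorphism
\[
R = \bbz_3[t,y_1,\ldots,y_r] \to A
\]
which is bijective on classes $a$ with $|a| \leq 28r$. We identify $R$ and $A$ in this range. All identities below lie in this range, so we may use unique factorization in $R$. Reduction modulo $t$ will be written as $R \to P$, $a \mapsto \bar a$. It commutes with the Steenrod powers within the range.

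Let $i : F \to M$ be the inclusion, $i_* : H^*_U(F) = H^*(F)[t] \to A$ the Gysin map, and $\tau = i_*(1)$. Since $-2 \equiv 1 \pmod 3$, in both cases
\[
i^*\tau = e^\kappa, \qquad e = t^d + c_1(E)t^{d-1} + \ldots + c_d(E).
\]
In particular $\tau \neq 0$, and $i^*\tau$ is not a zero divisor. For classes $u,v \in H^*_U(F)$ of even degree the projection formula gives $i_*(u)\,i_*(v) = i_*(uv \cdot i^*\tau) = \tau\, i_*(uv)$. Therefore
\begin{equation} \label{power}
i_*(u)^N = \tau^{N-1}\, i_*(u^N) \qquad (N \geq 1).
\end{equation}
Also $\tau a = i_*i^*a$ for $a \in A$, so $i^*$ is injective on classes with $|a| \leq 28r - c$.

\smallskip
\emph{Step 1: $\tau = \pm\beta^\kappa$ for some $\beta \in R$ with $|\beta| = d$.}
We have $i_*(e^\kappa) = i_*i^*\tau = \tau^2$. Thus (\ref{power}) gives $i_*(e)^\kappa = \tau^{\kappa+1}$, where $|\tau^{\kappa+1}| \leq 4c$. As $\kappa$ and $\kappa + 1$ are coprime, every prime factor of $\tau$ has multiplicity divisible by $\kappa$.

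\smallskip
\emph{Step 2: every prime factor $\pi$ of $\tau$ divides $\St^a\pi$ for all $a$.}
By the Thom isomorphism, $\St^a\tau = i_*(u_a)$ for some $u_a \in H^*_U(F)$. For $a > c$ this class is zero. For $a \leq c$ we have $|(\St^a\tau)^2| \leq 6c$, and (\ref{power}) shows that $\tau$ divides $(\St^a\tau)^2$ in $R$. Hence $\pi$ divides $\St^a\tau$ for all $a$.

Put $\St_\zeta = \sum_a \zeta^a\St^a$, where $\zeta$ is an indeterminate. By the Cartan formula, $\St_\zeta(\tau)$ is, up to sign, the product of the elements $\St_\zeta(\pi')$ as $\pi'$ runs through the prime factors of $\tau$ with multiplicity. Since $\pi$ is prime in $R[\zeta]$, it divides one of these elements. Setting $\zeta = 0$ shows that the corresponding $\pi'$ is $\pm\pi$.

\smallskip
\emph{Step 3: $\tau = t^c$.}
Suppose that $\tau$ has a prime factor $\pi \neq \pm t$. Then $\bar\pi \neq 0$. By Step 1 we have $|\bar\pi| \leq d < 2r$, and by Step 2 the class $\bar\pi$ divides its Steenrod powers. Lemma \ref{invariant} gives a contradiction unless $r = 3$ and $|\pi| = 4$.

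In this remaining case $d \leq 5$, with $d \leq 4$ if $\kappa = 3$, and $\beta = \pm t^a\pi$ with $a \leq 1$. So every prime factor of $\tau$ has multiplicity $\mu \leq 3$. Let $1 \leq b \leq d$ and apply (\ref{power}) with $N = 4$ and $u = c_b(E)$. This is permitted because $4(c+d) \leq 64 < 28r$. A prime of multiplicity $\mu$ in $\tau$ then has multiplicity at least $\frac34\mu > \mu - 1$ in $i_*(c_b(E))$. Hence $i_*(c_b(E)) = \tau\gamma_b$ for some $\gamma_b \in R$. Restricting to $F$ and cancelling $i^*\tau$ we get $i^*\gamma_b = c_b(E)$.

We now argue with Chern roots, in the manner of \cite{AM}. Let $z$ be the first Chern class of the universal line bundle and put
\[
C = z^d + \gamma_1z^{d-1} + \ldots + \gamma_d \in R[z].
\]
Then $i^*C$ is the Euler class of the tensor product of $E$ with that line bundle. So $\St^a(i^*C)$ is the product of $i^*C$ with a polynomial in $z$ and the classes $c_b(E)$. As $i^*$ is injective in the relevant degrees, $C$ divides $\St^aC$ in $R[z]$ for all $a$. By Lemma \ref{serre} we have $\bar C = (z+\lambda_1)\cdots(z+\lambda_d)$ with linear forms $\lambda_1,\ldots,\lambda_d$ in $x_1,x_2,x_3$, and $W$ permutes these forms.

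The $W$-orbit of a nonzero linear form has at least $6 > d$ elements. Hence $\bar C = z^d$, that is, $t$ divides each $\gamma_b$. Thus $c_b(E) \in H^*(F) \cap tH^*(F)[t] = \{0\}$. It follows that $i^*\tau = t^c$ and therefore $\tau = t^c$, contrary to the existence of $\pi$.

So $\tau = \pm t^c$ in all cases, and restriction to $F$ determines the sign.

\smallskip
The class $\tau$ restricts to zero on $M \setminus F$, whereas $t^c$ restricts nontrivially to every fixed point. Consequently $M^U = F$.
\end{proof}

We next show that this situation cannot occur for a semisimple group.

\begin{prop} \label{disconnected}
Let $H$ be a compact connected semisimple Lie group acting smoothly on $M$, and let $T$ be a maximal torus of $H$. If $M^T$ is connected and $M^T = M^H$, then the action is trivial.
\end{prop}

\begin{proof}
All coefficients are rational. Put $F = M^T$ and $\Lambda = H^*(M)$, and assume that $F \neq M$. By (C1) the map $H^*_H(M) \to \Lambda$ is surjective. By the localization theorem, the restriction
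\[
H^*_H(M) \to H^*_H(F) = H^*(F) \otimes H^*(BH)
\]
is injective, and $\dim H^*(F) = \dim(\Lambda)$.

Since $H$ is semisimple and $F$ is connected, $H^4_H(F) = H^4(F) \oplus H^4(BH)$. We can therefore choose a lift $u \in H^4_H(M)$ of $y_1$ whose restriction to $F$ is $y_1|_F \otimes 1$. If $y_1^q|_F = 0$, then $u^q = 0$ and hence $y_1^q = 0$, which contradicts (C2). Thus $y_1^q|_F \neq 0$, and so $4q \leq \dim(F) < \dim(M)$. By (C3) this is only possible if $\bbf = \bbr$ and $n$ is odd.

In this case the restriction $\Lambda \to H^*(F)$ is nonzero on the socle. It is thus injective, and bijective for dimension reasons. The normal bundle of $F$ is orientable, so $o|_F$ is the orientation system of $F$. By Poincar\'e duality on $F$, the $\Lambda$-module $H^*(F;o \otimes \bbq)$ is dual to $\Lambda$. By (C2) it is therefore free on one generator $\varepsilon'$, whose degree is $\dim(F) - 4q = k - \codim(F)$.

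It follows that $\varepsilon|_F = g\varepsilon'$ with $g \in \Lambda$ of degree $\codim(F) > 0$. Squaring gives $y_r = g^2(\varepsilon')^2$ in $H^*(F) = \Lambda$. By (C1) this identity holds in $\bbq[y_1,\ldots,y_r]$, where $y_r$ is irreducible. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $F$ be the component of $M^H$ containing $p$. The standard representation $V$ of $H$ has commuting algebra $\bbk = \bbr$, $\bbc$ or $\bbh$, respectively. So the normal bundle of $F$ has the form $E_0 \otimes_\bbk V$, where $E_0$ is a $\bbk$-vector bundle of rank $j$. We choose a circle $U \subset H$ as in Table \ref{circles}. The normal bundle then has one of the two forms in Proposition \ref{connected}, and in particular $F$ is a component of $M^U$.

\begin{table}[h]
\caption{The circle $U \subset H$ and the normal bundle of $F$}
\label{circles}
\begin{tabular}{| l l l l l |}
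\hline
$H$ & $U$ & $E$ & $d$ & Weights \\
\hline
$SO_4$ & $\{\diag(g,g) \mid g \in SO_2\}$ & $E_0 \otimes \bbc$ & $j$ & $1,1$ \\
$SU_3$ & $\{\diag(g,g,g^{-2}) \mid g \in U_1\}$ & $E_0$ & $j$ & $1,1,-2$ \\
$Sp_2$ & $\{\diag(g,g) \mid g \in U_1\}$ & $E_0$ as a complex bundle & $2j$ & $1,1$ \\
\hline
\end{tabular}
\end{table}

If $j$ is smaller than asserted, then $M^U = F$ by Proposition \ref{connected}. For a maximal torus $T \supset U$ we get $F \subset M^H \subset M^T \subset M^U = F$. As $j \geq 1$, the action is nontrivial, and this contradicts Proposition \ref{disconnected}.
\end{proof}

\section{Large isotropy algebras} \label{isotropy}

For $\bbk = \bbr,\bbc,\bbh$ let $\fg_\bbk(m)$ denote $\mathfrak{so}_m$, $\mathfrak{su}_m$, $\mathfrak{sp}_m$, respectively, and put $\delta_\bbk = \dim_\bbr(\bbk)$. A subalgebra $\fg_\bbk(\ell) \subset \fg_\bbk(m)$ is called standard if it is conjugate to the usual block. If $j = m - \ell$ and $\fc$ is the centralizer of this block, then
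\begin{equation} \label{block}
\fg_\bbk(m) = \fg_\bbk(\ell) \oplus \fc \oplus (\bbk^\ell)^{\oplus j}
\end{equation}
as a $\fg_\bbk(\ell)$-module. For $\ell > j$ and $\ell \geq 4$, the normalizer of the block is $\fg_\bbk(\ell) \oplus \fc$, and $\dim(\fc) \leq \delta_\bbk j\ell$.

We use the following consequence of the classification of maximal subalgebras \cite{BS}, \cite{D1}, \cite{D2}.

\begin{itemize}
\item[($*$)] Let $\fl$ be a compact simple Lie algebra and $\fh \neq \fl$ a subalgebra with $\dim(\fh) > \frac34\dim(\fl)$. Then $\fl$ is $\mathfrak{so}_m$ ($m \geq 9$), $\mathfrak{su}_m$ ($m \geq 8$) or $\mathfrak{sp}_m$ ($m \geq 7$), and $\fh$ acts reducibly on $\bbk^m$.
\end{itemize}

\begin{lema} \label{simple}
In the situation of $(*)$, $\fh$ has a simple ideal which is a standard subalgebra $\fg_\bbk(\ell)$ with $m > \ell > m/2$ and $\dim(\fg_\bbk(\ell)) > \frac12\dim(\fl)$.
\end{lema}

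\begin{proof}
Decompose $\bbk^m$ into irreducible $\fh$-modules and let $\ell$ be the largest of their dimensions. If $\ell \leq m/2$, then $\codim(\fh) \geq \frac14\delta_\bbk m^2 \geq \frac14\dim(\fl)$, which is excluded. So $\ell > m/2$ and $\fh \subset \fg_\bbk(\ell) \oplus \fc$. In particular
\[
\dim(\fc) \leq \delta_\bbk j\ell \leq \codim(\fh) < \tfrac14\dim(\fl),
\]
and (\ref{block}) gives $\dim(\fg_\bbk(\ell)) > \frac12\dim(\fl)$.

The projection of $\fh$ to the simple algebra $\fg_\bbk(\ell)$ acts irreducibly on $\bbk^\ell$. If it were a proper subalgebra, then $(*)$ would give
\[
\codim(\fh) \geq \delta_\bbk j\ell + \tfrac14\dim(\fg_\bbk(\ell)) \geq \tfrac14\dim(\fl).
\]
Hence some simple ideal of $\fh$ projects isomorphically onto $\fg_\bbk(\ell)$. Its projection to $\fc$ is zero, because $\dim(\fc) < \dim(\fg_\bbk(\ell))$.
\end{proof}

Now let $\fl$ be any compact Lie algebra and $\fh$ a subalgebra containing no nonzero ideal of $\fl$. We call a simple ideal of $\fl$ \emph{large} if it has the form $\fg_\bbk(m)$ and contains a standard subalgebra $\fg_\bbk(\ell)$, with $m > \ell > m/2$ and $\ell \geq 4$, which is an ideal of $\fh$. We write
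\[
\fl = \fl_1 \oplus \ldots \oplus \fl_\nu \oplus \fl',
\]
where the $\fl_i = \fg_{\bbk_i}(m_i)$ are the large ideals and $\fl'$ is the complementary ideal. We put $j_i = m_i - \ell_i$ and $\delta_i = \delta_{\bbk_i}$.

\begin{prop} \label{estimate}
With this notation,
\[
\dim(\fl/\fh) \geq \sum_{i=1}^\nu \delta_ij_i\ell_i + \tfrac14\dim(\fl').
\]
\end{prop}

\begin{proof}
The projection of $\fh$ to $\fl_i$ normalizes $\fg_{\bbk_i}(\ell_i)$, so it has codimension at least $\delta_ij_i\ell_i$. It therefore suffices to show that the ideal $\fh' = \fh \cap \fl'$ of $\fh$ satisfies $\dim(\fh') \leq \frac34\dim(\fl')$.

Let $\fl'_a$ run through the simple ideals of $\fl'$ and let $\fh_a$ be the projection of $\fh'$ to $\fl'_a$. Denote by $\fk_a$ the sum of those simple ideals of $\fh_a$ which are not contained in $\fh'$. Since $\fh'$ meets the center of $\fl'$ trivially, the center of $\fh'$ injects into the sum of the centers of the $\fh_a$. A simple ideal of $\fh'$ either lies in a single $\fl'_a$ or projects isomorphically onto ideals of at least two of the $\fk_a$. Consequently
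\[
\dim(\fh') \leq \sum_a \left(\dim(\fh_a) - \tfrac12\dim(\fk_a)\right).
\]

We claim that the term with index $a$ is at most $\frac34\dim(\fl'_a)$. This is clear if $\dim(\fh_a) \leq \frac34\dim(\fl'_a)$. If $\fh_a = \fl'_a$, then $\fk_a = \fl'_a$, because $\fh$ contains no nonzero ideal of $\fl$. In the remaining case Lemma \ref{simple} provides a standard simple ideal of $\fh_a$ of dimension greater than $\frac12\dim(\fl'_a)$. It is not contained in $\fh'$, since otherwise it would be an ideal of $\fh$ and $\fl'_a$ would be large. So it lies in $\fk_a$, and the claim follows.
\end{proof}

\section{Proof of the main theorem} \label{proof}

Let $L$ be as in Theorem \ref{main} and let $\fl$ be its Lie algebra. We choose a point $p \in M$ which is principal for $L$ and for each simple normal subgroup of $L$, and we denote by $\fh$ the isotropy algebra at $p$. It contains no nonzero ideal of $\fl$, and Proposition \ref{estimate} gives
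\begin{equation} \label{budget}
\sum_{i=1}^\nu \delta_ij_i\ell_i + \tfrac14\dim(\fl') \leq \dim(M) = \delta k(n-k).
\end{equation}

\begin{lema} \label{jbound}
Every large ideal $\fl_i$ satisfies $j_i \geq 2r$, $j_i \geq \frac32r$ or $j_i \geq r$ according as $\bbk_i = \bbr$, $\bbc$ or $\bbh$. In particular, $\delta_ij_i^2 \geq \delta k^2$.
\end{lema}

\begin{proof}
The subalgebra $\fg_{\bbk_i}(\ell_i)$ of $\fh$ acts trivially on the normal space of the principal orbit at $p$. By (\ref{block}) it acts on $\fl/\fh$ as the sum of $j_i$ copies of $\bbk_i^{\ell_i}$ and a trivial representation. It contains a standard subalgebra $\mathfrak{so}_4$, $\mathfrak{su}_3$ or $\mathfrak{sp}_2$, respectively. Since the isotropy representation at $p$ is faithful, the corresponding connected subgroup of $L$ is $SO_4$, $SU_3$ or $Sp_2$. Now apply Theorem \ref{main2} and recall that $\delta k^2 = 4r^2$.
\end{proof}

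We put $\rho = \dim(G)/\dim(M)$. As $n \geq 15k$, we have $\rho > 4$.

\begin{lema} \label{ratio}
For every large ideal $\fl_i$ one of the following holds:
\begin{itemize}
\item[\rm(i)] $\dim(\fl_i) < \rho\,\delta_ij_i\ell_i$;
\item[\rm(ii)] $\bbk_i = \bbf$, $j_i = k$ and $m_i = n$;
\item[\rm(iii)] $\bbf = \bbr$, $\bbk_i = \bbh$, $2j_i = k$ and $n - 2 \leq 2m_i \leq n$.
\end{itemize}
\end{lema}

\begin{proof}
We drop the index $i$ and write $\bbk$, $j$, $\ell$, $m$. Put
\[
\xi = \frac{\ell}{j}, \qquad \Xi = \frac{n-k}{k} \geq 14, \qquad \lambda = \frac{\delta k^2}{\delta_\bbk j^2}.
\]
By (\ref{budget}) and Lemma \ref{jbound} we have $\xi \leq \lambda\Xi$ and $\lambda \leq 1$. Define
\[
f_\theta(x) = x + 2 + \frac1x + \theta\left(1 + \frac1x\right),
\]
and let $\eta_\bbr = -1$, $\eta_\bbc = 0$ and $\eta_\bbh = \frac12$. The dimension formulas for the classical groups give
\[
\frac{2\dim(\fg_\bbk(m))}{\delta_\bbk j\ell} \leq f_{\eta_\bbk/j}(\xi), \qquad 2\rho = f_{\eta_\bbf/k}(\Xi).
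\]
The function $f_\theta(x)$ is strictly increasing in $\theta$. Since $\xi \geq 1 + 1/j$, the function $f_{\eta_\bbk/j}$ is strictly increasing on $[\xi,\infty)$.

If $\bbf = \bbh$, then $\eta_\bbk/j \leq \eta_\bbf/k$, with equality only for $\bbk = \bbh$ and $j = k$. So (i) or (ii) holds. The same conclusion holds if $\bbf = \bbk = \bbr$ and $j = k$.

Consider the other cases with $\bbf = \bbr$. Here $\eta_\bbk/j \leq 1/k$. Put $\Xi' = \Xi - \frac{5}{2k} > 12$. If $\xi \leq \Xi'$, then (i) holds, because
\[
2\rho - f_{1/k}(\Xi') = \frac{5}{2k}\left(1 - \frac{1}{\Xi\,\Xi'}\right) - \frac1k\left(2 + \frac1\Xi + \frac1{\Xi'}\right) > 0 .
\]
For $\bbk = \bbc$ we have $\lambda \leq \frac89$. For $\bbk = \bbr$ and $j > k$, and for $\bbk = \bbh$ and $2j > k$, we have $\lambda \leq k^2/(k+1)^2$. In these three cases $1 - \lambda \geq \frac{1}{5k}$, so that $\Xi - \xi \geq \frac{14}{5k}$ and $\xi \leq \Xi'$.

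Finally, for $\bbk = \bbh$ and $2j = k$ we have $\Xi - \xi = (n - 2m)/k \geq 0$. Thus either $\xi \leq \Xi'$ or (iii) holds.
\end{proof}

Case (iii) appears because Theorem \ref{main2} was proved at the prime $3$, where $BO_{2r}$ and $BSp_r$ have the same cohomology. We deal with it at the prime $2$.

\begin{lema} \label{symplectic}
If case {\rm(iii)} of Lemma \ref{ratio} occurs, then $\dim(L) < \dim(G)$.
\end{lema}

\begin{proof}
We again drop the index. We have
\[
\dim(M) - 4j\ell = k(n - 2m) \leq 2k.
\]
By Lemma \ref{jbound}, any other large ideal would contribute more than $k^2 \geq 2k$ to the left-hand side of (\ref{budget}). Hence $\nu = 1$ and $\dim(\fl') \leq 8k < n - 1$. If $2m = n - 2$, this gives
\[
\dim(L) < \tfrac12(n-2)(n-1) + (n-1) = \dim(G).
\]

It remains to exclude $2m \geq n - 1$. The group $Sp_m$ acts on $M$, and its principal isotropy group normalizes $Sp_\ell$. This isotropy group therefore has the form $Sp_\ell \times J$, where $J \subset Sp_j$ is closed and
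\[
\dim(Sp_j/J) \leq k(n-2m) \leq k = 2j.
\]
Let $Y = G_j(\bbh^m)$, which is $3$-connected.

Suppose that $J \neq Sp_j$. The least codimension of a proper closed subgroup of $Sp_j$ is $2$ for $j = 1$ and $4(j-1)$ for $j \geq 2$. Hence $j \leq 2$, the space $Sp_j/J$ is $S^{2j}$ or $\bbr P^{2j}$, and $Sp_m$ is transitive on $M$. So $M$ fibers over $Y$ with fiber $Sp_j/J$, which implies $\dim H^2(M;\bbz_2) \leq 1$. But $w_1^2$ and $w_2$ are linearly independent by (C4).

Therefore $J = Sp_j$. The subgroup $Sp_\ell \times Sp_j$ is maximal and self-normalizing in $Sp_m$. It follows that every orbit is principal or a point, and that an $Sp_m$-manifold all of whose orbits have this principal type is a product with a factor $Y$.

If there were a fixed point, then the unit sphere in the nontrivial part of its tangent representation would be such a product. This is impossible, since $H^4(Y;\bbq)$ and $H^8(Y;\bbq)$ are both nonzero. Hence $M = Y \times Z$ with $\dim(Z) \leq k$. The class $w_1$ is then pulled back from $Z$, so $w_1^{k+1} = 0$. This contradicts (C4).
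\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{symplectic} we may assume that every large ideal satisfies (i) or (ii) of Lemma \ref{ratio}. In case (ii) we have $\dim(\fl_i) = \rho\,\delta_ij_i\ell_i$. Using $\rho > 4$ and (\ref{budget}) we obtain
\[
\dim(L) \leq \rho\sum_{i=1}^\nu\delta_ij_i\ell_i + \frac{\rho}{4}\dim(\fl') \leq \rho\dim(M) = \dim(G).
\]

Assume that equality holds. Then $\fl' = \{0\}$ and every large ideal satisfies (ii). By (\ref{budget}) there is only one large ideal, so $\fl = \fg_\bbf(n)$ and $\fh \subset \fg_\bbf(n-k) \oplus \fg_\bbf(k)$. Since $\dim(\fl/\fh) \leq \dim(M)$, this inclusion is an equality and $L$ is transitive.

Write $M = \tilde G/K$, where $\tilde G$ is the simply connected group with Lie algebra $\fl$. The group $K$ lies between its identity component $K^o$ and the normalizer $K'$ of $K^o$. As $k \neq n-k$, we have $\tilde G/K' = X$. The finite groups $K/K^o = \pi_1(M)$ and $K'/K^o = \pi_1(X)$ have the same order, and hence $K = K'$. Thus $M$ is $\tilde G$-equivariantly diffeomorphic to $X$, which finishes the proof.
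\end{proof}

\section{Applications and remaining cases} \label{applications}

The isotropy representation of $X$ is irreducible, so the $G$-invariant metric on $X$ is unique up to a constant factor. Theorem \ref{main} therefore gives the following characterization of the symmetric metric.

\begin{cor}
Let $X$ and $G$ be as in Theorem \ref{main}, and let $M$ be a closed Riemannian manifold homotopy equivalent to $X$. If the isometry group of $M$ has dimension at least $\dim(G)$, then $M$ is homothetic to the symmetric space $X$. In particular, a closed smooth manifold which is homotopy equivalent but not diffeomorphic to $X$ has degree of symmetry less than $\dim(G)$.
\end{cor}

Each of the excluded cases presents its own obstacle to the method.

The assumption $n \geq 15k$ keeps the identities in the proof of Proposition \ref{connected} within the range where equivariant cohomology is polynomial. When $n$ is close to $2k$ this range is too short. Moreover, $\rho$ is then close to $2$, so that Proposition \ref{estimate} would also have to be refined.

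For $G_k(\bbr^n)$ with $k$ odd, the mod $3$ cohomology in low degrees is that of $BO_{k-1}$, and the argument for $SO_4$ cannot give more than $j \geq k-1$. For $G_k(\bbc^n)$, the first Chern class is an invariant linear form, and Lemma \ref{invariant} fails.

We expect that the equality $N(X) = \dim(G)$ holds in these cases as well.

\end{document}
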